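\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage{yhmath}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{hidelinks}
\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\CB}{\mathsf{CBorn}_K}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}

\title{\large \bf A short proof that $\Dcap$-modules embed in sheaves on the stratifying stack}
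\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Soor's theorem that complexes of $\Dcap$-modules with Fr\'echet cohomology embed fully faithfully in quasi-coherent sheaves on the stratifying stack, and of its global form for $\mathcal{C}$-complexes. The embedding is the tensor product with a single sheaf, and a finite Koszul resolution reduces full faithfulness to a calculation with power series.
\end{abstract}
\tableofcontents

\section{Introduction}

In characteristic zero, a $\mathcal{D}$-module on a smooth variety can be regarded as a sheaf on the quotient of the variety by the formal neighbourhood of the diagonal \cite{GR14}. For a smooth rigid space $X$ over a complete extension $K$ of $\mathbf{Q}_p$, one may divide by the analytic germ of the diagonal instead. This gives Soor's \emph{stratifying stack} $X_{\mathrm{str}}$ \cite{Soo24}, with a projection $q: X \to X_{\mathrm{str}}$. Germs of analytic functions are dual to entire functions. One therefore expects
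\[
\Strat(X) := \QCoh(X_{\mathrm{str}})
\]
to be related to the infinite-order differential operators $\Dcap$ of Ardakov and Wadsley \cite{AW19}.

Let us call an affinoid a \emph{chart} if it admits an \'etale map to a polydisk. For a chart $X$, write $\RMod_{\Dcap(X)}$ for the $\infty$-category of right $\Dcap(X)$-modules in the derived category of complete bornological spaces. Write $\RMod^{\mathrm{Fr}}_{\Dcap(X)}$ for the full subcategory of complexes, possibly unbounded, whose cohomology objects are Fr\'echet spaces. It contains Bode's category $D_\mathcal{C}(X)$ of $\mathcal{C}$-complexes \cite{Bod21}. Our purpose is to reprove the main theorem of \cite{Soo25}.

\begin{thm}[{\cite[Corollaries 1.4(ii) and 1.5, Theorem 1.7]{Soo25}}]\label{thm:soor}\leavevmode
\begin{enumerate}[(i)]
\item For every chart $X$ there is a fully faithful functor $\RMod^{\mathrm{Fr}}_{\Dcap(X)} \hookrightarrow \Strat(X)$.
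\item For every smooth rigid space $X$ there is a fully faithful functor $D_\mathcal{C}(X) \hookrightarrow \Strat(X)$, compatible with restriction to admissible opens. It restricts to a fully faithful functor on coadmissible $\Dcap_X$-modules.
\end{enumerate}
\end{thm}

The proof in \cite{Soo25} begins with a six-functor formalism on prestacks and the theorem of \cite{Soo24} that $q^!$ is monadic. It extracts an algebra from the monad $q^!q_!$ using the $(\infty,2)$-category of lax linear functors, computes its convolution product, and compares it with the monad on Fr\'echet complexes. Since $q^!$ does not formally commute with restriction, part (ii) then needs a further argument with stably Fr\'echet complexes and a Barr--Beck--Lurie theorem in families.

We avoid these steps by writing down the embedding directly, as a left adjoint defined on \emph{all} modules. Put $P := q_*1_X$.

\begin{thm}[= Proposition \ref{prop:end}, Theorem \ref{thm:local}]\label{thm:introlocal}
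Let $X$ be a chart. Then $\uEnd(P) \simeq \Dcap(X)$, so there is an adjunction
\[
F = (-) \otimes_{\Dcap(X)} P : \RMod_{\Dcap(X)} \rightleftarrows \Strat(X) : \uHom(P,-) = G.
\]
Its unit $M \to GF(M)$ is an equivalence whenever $M$ has Fr\'echet cohomology.
\end{thm}

For $X = \Sp(A)$ of dimension $r$, the assertion about the unit follows from two observations.
\begin{itemize}
\item[$\star$] Every module $M$ is obtained from the induced module $M \otimes_A \Dcap(X)$ by taking $r$ cones.
\item[$\star$] On an induced module $N \otimes_A \Dcap(X)$, the unit is the canonical map $N \otimes E^\vee \to \uHom(E,N)$, where $E$ is the space of germs of functions in $r$ variables. If $N$ is a Fr\'echet space, both sides are the space of entire power series with coefficients in $N$.
\end{itemize}
Because $F$ is a tensor product, it commutes with restriction as soon as $P$ does, with no hypothesis on the module. The global statement is then a passage to the limit.

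\begin{thm}[= Theorem \ref{thm:global}]
Let $X$ be a smooth rigid space, and let $U$ run over the charts in $X$. The functors $F$ glue to a functor $\lim_U \RMod_{\Dcap(U)} \to \Strat(X)$. It is fully faithful on the families $(M_U)_U$ in which every $M_U$ has Fr\'echet cohomology.
\end{thm}

The results that we quote are foundational, and are stated in \S\ref{sec:born} and \S\ref{sec:stack}. Theorem \ref{thm:soor} is proved in \S\S\ref{sec:main}--\ref{sec:global}. In \S\ref{sec:image}, which is not needed for that proof, we check that on a chart our embedding has the same essential image as Soor's. No result of \cite{Soo25} is used. That paper also proves descent theorems for $\Dcap$-modules \cite[Theorem 1.6]{Soo25}, which we neither need nor reprove.

\paragraph{Earlier work.}
Several of our intermediate statements are due to Soor. Lemma \ref{lem:series} corresponds to \cite[Lemma 4.4, Theorem 4.7]{Soo25}, and the use of Mackey's countability condition comes from there. We replace the appeal to Bode's Mittag-Leffler and flatness theorems by explicit formulas. Lemma \ref{lem:germ} is in \cite{Soo24}, and is a case of Kiehl's tubular neighbourhoods \cite{Kie67}. Proposition \ref{prop:end} is the counterpart of \cite[Proposition 4.6]{Soo25}, with a different proof.

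The other ingredients are classical. Tensoring over an endomorphism algebra is Morita theory. The identification of $q_*$ with induction is familiar from algebraic crystals \cite{GR14}. Lemma \ref{lem:koszul} is the Spencer resolution by induced modules, as in \cite{Sai89}, and is proved in the manner of Taylor's Koszul resolution for entire functions \cite{Tay72}. See \cite[\S6]{Bod21} and \cite{PV25} for related resolutions over $\Dcap$. Our contribution is to combine these into a proof of Theorem \ref{thm:soor} without monads. In the solid setting, the analogue of $X_{\mathrm{str}}$ is Rodr\'iguez Camargo's analytic de Rham stack \cite{Cam24}, and Qin \cite{Qin26} has proved a comparison of a similar kind for arithmetic $\mathcal{D}$-modules.

\section{Reminders on bornological spaces and module categories}\label{sec:born}

Let $o$ be the valuation ring of $K$, and normalise $|p| = p^{-1}$. Let $\CB$ be the quasi-abelian category of complete bornological $K$-vector spaces. We put $\sV := D(\CB)$, with its left $t$-structure and the size conventions of \cite{Soo24}. This is a stable, presentably symmetric monoidal $\infty$-category. \emph{All tensor products are derived and completed, and all $\uHom$'s are derived and take values in $\sV$.} Unadorned tensor products of objects of $\sV$ are over $K$.

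We use the following standard facts, for which see \cite{Sch99, Kel24} and \cite[\S2]{Soo24}.
\begin{enumerate}[(B1)]
\item Strict short exact sequences in $\CB$ are cofibre sequences in $\sV$. A map is a strict epimorphism if every bounded subset of the target lies in the image of a bounded set. The inclusion $\CB \subseteq \sV$ preserves products, and filtered colimits along injections. An object of $\sV$ with zero cohomology is zero.

\item The Banach spaces $c_0(S)$ are projective and flat. Thus $(-)\otimes c_0(S)$ and $\uHom(c_0(S),-)$ are computed termwise on complexes, and so have cohomological amplitude in $[-1,0]$.\footnote{An object of $\sV^{\leqslant 0}$ is represented by a complex in degrees $\leqslant 0$, and an object of $\sV^{\geqslant 0}$ by a complex in degrees $\geqslant -1$.} For $V \in \CB$, the space $\uHom(c_0(S),V)$ consists of the bounded families $(v_s)_{s \in S}$. For a Banach space $V$, the space $V \otimes c_0(S)$ consists of the families tending to zero.

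\item For $V_1,\dots,V_n,W \in \CB$, the space of maps $V_1 \otimes \dots \otimes V_n \to W$ is the set of bounded multilinear maps. Hence algebras, modules and bimodules whose underlying objects lie in $\CB$ form the usual ordinary categories. A relative tensor product of such modules which lies in $\CB$ is the usual completed tensor product.
\end{enumerate}

For a bounded $o$-submodule $B$ of $V \in \CB$, let $V_B$ be its $K$-span with the gauge norm. Call $B$ a \emph{Banach disk} if $V_B$ is complete. Every bounded set lies in a Banach disk, so $V = \colim_B V_B$.

A Fr\'echet space $V$ is given its von Neumann bornology. It satisfies \emph{Mackey's condition}:
\begin{enumerate}
\item[(M)] For every sequence $(B_n)_{n \geqslant 0}$ of bounded sets, there are a Banach disk $B$ and integers $c_n \geqslant n$ such that $p^{c_n}B_n \subseteq B$ for all $n$.
\end{enumerate}
Indeed, take a decreasing basis $(L_n)$ of open lattices, and choose $c_n \geqslant n$ with $p^{c_n}B_n \subseteq L_n$. Each $L_k$ contains all but finitely many of the sets $p^{c_n}B_n$, so their union is bounded.

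Finally, we recall Morita theory. A \emph{pointed $\sV$-linear category} is a presentable $\sV$-module category $\mathscr{C}$ with an object $P$. Morphisms are colimit-preserving $\sV$-linear functors together with an identification of the chosen objects.

\begin{thm}[{\cite[Theorem 4.8.5.11, Remark 4.8.5.12]{HA}}]\label{thm:morita}
The functor $\Lambda \mapsto (\RMod_\Lambda, \Lambda)$, from algebras in $\sV$ to pointed $\sV$-linear categories, is fully faithful. It has the right adjoint $(\mathscr{C},P) \mapsto \uEnd(P)$.
\end{thm}

The counit of this adjunction is the functor
\begin{equation}\label{eq:counit}
(-)\otimes_{\uEnd(P)} P : \RMod_{\uEnd(P)} \to \mathscr{C},
\end{equation}
which is therefore natural in $(\mathscr{C},P)$. The right adjoint of \eqref{eq:counit} is $\uHom(P,-)$.

\section{Reminders on the stratifying stack and on $\Dcap$}\label{sec:stack}

Prestacks are presheaves of $\infty$-groupoids on \emph{affines}, the formal duals $\operatorname{dSp}(\Lambda)$ of connective commutative algebras $\Lambda$ in $\sV$. The functor $\QCoh$ sends $\operatorname{dSp}(\Lambda)$ to $\Mod_\Lambda$, and sends colimits of prestacks to limits.

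Let $X = \Sp(A)$ be a chart. For $m \geqslant 0$ put
\[
J_m := \colim_W \mathcal{O}(W).
\]
Here $W$ runs over the affinoid subdomains of $X^{m+1}$ whose adic space contains the diagonal.\footnote{Products and affinoid subdomains of classical affinoids agree with their derived versions; see \cite{BBK17, Soo24}.} By definition, $X_{\mathrm{str}}$ is the colimit of the simplicial prestack $\operatorname{dSp}(J_\bullet)$. Thus
\begin{equation}\label{eq:strat}
\Strat(X) = \lim_{[m] \in \Delta} \Mod_{J_m}.
\end{equation}
The functor $q^*: \Strat(X) \to \Mod_A$ is the projection to the term $m = 0$, and is conservative.

For general $X$, the prestack $X_{\mathrm{str}}$ is defined by Kan extension from derived affinoids. We need only that $\Strat$ is a sheaf in the analytic topology, in the following form \cite[Corollary 4.85]{Soo24}.\footnote{Numbered statements of \cite{Soo24} and \cite{Bod21} are cited with the numbering used in \cite{Soo25}.} For smooth $X$, restriction gives an equivalence
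\begin{equation}\label{eq:sheaf}
\Strat(X) \simeq \lim_U \Strat(U),
\end{equation}
where $U$ runs over the poset of admissible opens of $X$ which are charts.

Let $x_1,\dots,x_r$ be \'etale coordinates on a chart $X = \Sp(A)$, with dual derivations $\partial_1,\dots,\partial_r$. Then $\Dcap(X)$ is the Fr\'echet algebra
\begin{equation}\label{eq:Dcap}
\Dcap(X) = \Big\{ \sum_{\alpha \in \mathbf{N}^r} a_\alpha \partial^\alpha : a_\alpha \in A,\ \sup_\alpha \|a_\alpha\| p^{n|\alpha|} < \infty \text{ for all } n \Big\},
\end{equation}
in which the $\partial_i$ commute and $[\partial_i, a] = \partial_i(a)$. Restriction to an affinoid subdomain restricts the coefficients. The action of $\Dcap(X)$ on $A$ is faithful: if $\beta$ is minimal with $a_\beta \neq 0$, then $\sum a_\alpha\partial^\alpha$ sends $x^\beta$ to $\beta!\,a_\beta$.

The next two facts serve only to place $\mathcal{C}$-complexes and coadmissible modules inside the categories that we embed.
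\begin{enumerate}[(D1)]
\item \cite[\S8]{Bod21} Write $\Dcap(X) = \lim_n \mathcal{D}_n$ as a Fr\'echet--Stein algebra. An object $M \in \RMod_{\Dcap(X)}$ is a \emph{$\mathcal{C}$-complex} if each $M_n := M \otimes_{\Dcap(X)} \mathcal{D}_n$ is bounded with finitely generated cohomology, and $H^j(M) \xrightarrow{\sim} \lim_n H^j(M_n)$ for all $j$. Given the first condition, the second is equivalent to $M \xrightarrow{\sim} \lim_n M_n$ \cite[Lemma 8.11]{Bod21}. In particular $H^j(M)$ is a countable limit of Banach spaces, so it is Fr\'echet.

\item A coadmissible right $\Dcap_X$-module on a smooth space $X$ is the same as a family of coadmissible $\Dcap(U)$-modules $M_U$, indexed by charts, with transitive isomorphisms $M_U \wideparen{\otimes}_{\Dcap(U)} \Dcap(U') \cong M_{U'}$ for $U' \subseteq U$ \cite[\S\S8--9]{AW19}, \cite[\S6]{Bod21}. Coadmissible $\Dcap(U)$-modules form a full subcategory of the bornological ones. On them, the functor $(-)\wideparen{\otimes}_{\Dcap(U)} \Dcap(U')$ agrees with the derived tensor product in $\sV$ \cite[\S5, in particular Propositions 5.33 and 5.37]{Bod21}.
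\end{enumerate}

\section{Proof of the main result}\label{sec:main}

We begin with the calculation with power series. For $t = (t_1,\dots,t_r)$ put
\[
E_n := K\langle t/p^n\rangle, \qquad E := \colim_{n \geqslant 0} E_n.
\]
For a Fr\'echet space $V$, let $V\{\xi\}$ be the space of series $\sum_{\alpha \in \mathbf{N}^r} v_\alpha \xi^\alpha/\alpha!$ such that the family $(p^{-n|\alpha|}v_\alpha)_\alpha$ is bounded for each $n$. A set of series is bounded if, for each $n$, these families are uniformly bounded. Since $p^{-|\alpha|} \leqslant |\alpha!| \leqslant 1$, omitting the factorials gives the same bornological space.

Put $R := K\{\xi\}$. The pairing $R \otimes E \to K$ given by $\langle \xi^\alpha/\alpha!, t^\beta\rangle = \delta_{\alpha\beta}$ defines a natural map
\[
\gamma_V: V \otimes R \to \uHom(E,V) \qquad (V \in \sV).
\]

\begin{lem}\label{lem:series}\leavevmode
\begin{enumerate}[(i)]
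\item If $V$ is a Fr\'echet space, then $V \otimes R \simeq V\{\xi\} \simeq \uHom(E,V)$, and the composite is $\gamma_V$.
\item If $V \in \sV$ has Fr\'echet cohomology, then $\gamma_V$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Record a map $E_n \to V$ by its values $v_\alpha$ on the monomials $t^\alpha$. By (B2), $W_n := \uHom(E_n,V)$ is the space of families $(v_\alpha)$ with $(p^{-n|\alpha|}v_\alpha)_\alpha$ bounded. The object $\uHom(E,V)$ is the fibre of
\[
\delta: \prod_n W_n \to \prod_n W_n, \qquad (v^n)_n \mapsto (v^n - v^{n+1})_n.
\]
The kernel of $\delta$ is $V\{\xi\}$, so we must show that $\delta$ is a strict epimorphism.

Given a bounded subset of the target, there are bounded $o$-submodules $B_n \subseteq V$ such that each of its elements $u$ satisfies $u^n_\alpha \in p^{n|\alpha|}B_n$. Choose $B$ and $c_n$ as in (M), and define
\[
v^n_\alpha := \sum_{k \geqslant n,\ c_k \leqslant |\alpha|} u^k_\alpha \ - \sum_{k < n,\ c_k > |\alpha|} u^k_\alpha .
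\]
The sums are finite, and $v^n_\alpha - v^{n+1}_\alpha = u^n_\alpha$. A term with $k > n$ lies in $p^{k|\alpha| - c_k}B \subseteq p^{n|\alpha|}B$. A term with $k<n$ lies in $B_k \subseteq p^{n|\alpha| - nc_k}B_k$. Hence
\[
p^{-n|\alpha|}v^n_\alpha \in B + \sum_{k \leqslant n} p^{-nc_k}B_k
\]
for all $\alpha$ and all $u$. So the lifts $v$ form a bounded subset of $\prod_n W_n$, and $\uHom(E,V) \simeq V\{\xi\}$.

Next, call $w: \mathbf{N} \to \mathbf{Z}$ a \emph{weight} if $w(m)/m \to +\infty$. For a Banach disk $B$, let $V_{B,w}$ be the Banach space of series with $p^{-w(|\alpha|)}v_\alpha \to 0$ in $V_B$. These spaces form a filtered system, and inject boundedly into $V\{\xi\}$.

Every bounded subset of $V\{\xi\}$ is bounded in one of them. Indeed, suppose that $v_\alpha \in p^{n|\alpha|}B_n$ for all $n$, and choose $B$ and $c_n$ as in (M). Then $v_\alpha \in p^{w(|\alpha|) + |\alpha|}B$ for the weight
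\[
w(m) := \max_{0 \leqslant n \leqslant m}\big((n-1)m - c_n\big).
\]
Thus $V\{\xi\} = \colim_{B,w} V_{B,w}$. Likewise $R = \colim_w R_w$, where $R_w := K_{o,w} \cong c_0(\mathbf{N}^r)$. By (B2) we have $V_{B,w} = V_B \otimes R_w$. By (B1) the colimits may be taken in $\sV$, which gives $V\{\xi\} \simeq V \otimes R$. The composite of the two identifications sends $v \otimes h$ to $\langle h,-\rangle v$, so it is $\gamma_V$.

(ii): The cone $C(V)$ of $\gamma_V$ is an exact functor of $V$. By (i) it vanishes on bounded complexes with Fr\'echet cohomology. Now $(-)\otimes R$ is the filtered colimit of the functors $(-)\otimes R_w$, and $\uHom(E,-)$ is the sequential limit of the functors $\uHom(E_n,-)$. Filtered colimits and products are $t$-exact in $\sV$, so by (B2) the functor $C$ has amplitude in $[-2,1]$. Hence $H^jC(V) \cong H^jC(\tau^{[j-3,j+3]}V) = 0$ for all $j$.
\end{proof}

\emph{For the rest of this section, $X = \Sp(A)$ is a chart with \'etale coordinates $x: X \to \mathbf{D}^r$, and $D := \Dcap(X)$.} Writing $\xi = \partial$, we have $D = A\{\xi\}$ by \eqref{eq:Dcap}. By Lemma \ref{lem:series}(i), multiplication is therefore an equivalence of left $A$-modules
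\begin{equation}\label{eq:pbw}
A \otimes R \xrightarrow{\sim} D.
\end{equation}
Put $J := J_1$. Let $\sigma,\tau: A \to J$ come from the first and second projections, and let $\varepsilon: J \to A$ come from the diagonal. We regard $J$ as an $A$-module through $\sigma$.

\begin{lem}\label{lem:germ}\leavevmode
\begin{enumerate}[(i)]
\item There is an equivalence of $A$-algebras $J \simeq A \otimes E$, under which $\varepsilon(t_i) = 0$ and $\tau(f) = \sum_\alpha \partial^\alpha(f)\,t^\alpha/\alpha!$.
\item The functor $q_*: \Mod_A \to \Strat(X)$ preserves colimits and satisfies the projection formula, so it is $\sV$-linear. One has $q^*q_*N \simeq J \otimes_{\tau,A} N$, with counit induced by $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): The $\partial_i$ are bounded operators on $A$. So for large $n$, the Taylor series defines a bounded algebra map $A \to A\langle t/p^n\rangle$ with $x_i \mapsto x_i + t_i$. This gives a section, over $X \times \Sp(E_n)$, of the separated \'etale map
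\[
X \times X \to X \times \mathbf{D}^r, \qquad (y,z) \mapsto (y, x(z) - x(y)).
\]
A section of an \'etale map is an open immersion. Thus $X \times \Sp(E_n)$ is an affinoid subdomain of $X \times X$, and it contains the diagonal as the locus $t=0$. The adic spaces of these subdomains are quasi-compact opens whose intersection is the diagonal. By compactness of the constructible topology, they are cofinal among its open neighbourhoods. Hence $J = \colim_n A\langle t/p^n\rangle = A \otimes E$.

(ii): Fix $j \in [m]$. The same argument, with the variables $x(z_k) - x(z_j)$ for $k \neq j$, gives $J_m \simeq A \otimes E^{\otimes m}$, where $A$ comes from the $j$-th factor. Hence $J_S \otimes_A J_{S'} \simeq J_m$ whenever $[m] = S \cup S'$ and $S \cap S' = \{j\}$. This says that $\operatorname{dSp}(J_\bullet)$ is a groupoid object. Groupoid objects in presheaves are effective, so $X \times_{X_{\mathrm{str}}} X \simeq \operatorname{dSp}(J)$.

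Colimits of prestacks are computed pointwise, so every map from an affine to $X_{\mathrm{str}}$ lifts to $X$. The pullback of $q$ to any affine is therefore affine. Restriction of scalars commutes with base change, so it computes $q_*$ on each affine over $X_{\mathrm{str}}$. The assertions follow from the same properties of restriction of scalars.
\end{proof}

Put $P := q_*A$. Then $q^*P = J$, so for $N \in \Mod_A$ we have
\begin{equation}\label{eq:hom}
\uHom(P,q_*N) \simeq \uHom_A(J,N) \simeq \uHom(E,N).
\end{equation}
By Lemma \ref{lem:germ}(ii), $q_*$ is a morphism of pointed $\sV$-linear categories $(\Mod_A,A) \to (\Strat(X),P)$. It induces a map of algebras $A \to \uEnd(P)$.

\begin{prop}\label{prop:end}
There is a unique isomorphism of algebras $\uEnd(P) \simeq D$ compatible with the actions on $\uHom(1,P) = A$. It identifies $A \to \uEnd(P)$ with the inclusion $A \subseteq D$.
\end{prop}

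\begin{proof}
By \eqref{eq:hom} and Lemma \ref{lem:series}(i), $\uEnd(P)$ lies in $\CB$, and there is an isomorphism of bornological spaces
\begin{equation}\label{eq:symbol}
\uEnd(P) \xrightarrow{\sim} D, \qquad \phi \mapsto \sum_\alpha \overline{\phi}(t^\alpha)\frac{\partial^\alpha}{\alpha!}, \qquad \text{where } \overline{\phi} := \varepsilon \circ q^*\phi : J \to A.
\end{equation}
By (B3), everything else can be checked on elements.

A map $s: 1 \to P$ corresponds to the function $f = \varepsilon(q^*s) \in A$, and then $q^*s = \tau(f) \in J$ by Lemma \ref{lem:germ}(ii). Hence $\phi \circ s$ corresponds to
\[
\overline{\phi}(\tau(f)) = \sum_\alpha \overline{\phi}(t^\alpha)\frac{\partial^\alpha(f)}{\alpha!}.
\]
So \eqref{eq:symbol} is compatible with the actions on $A$. Since $D$ acts faithfully, \eqref{eq:symbol} is a map of algebras and is the only compatible map. The last assertion holds because $q_*(a)$ acts on $\uHom(1,P) = A$ as multiplication by $a$.
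\end{proof}

Theorem \ref{thm:morita} now gives an adjunction
\[
F := (-)\otimes_D P : \RMod_D \rightleftarrows \Strat(X) : \uHom(P,-) =: G.
\]
Naturality of \eqref{eq:counit} for the morphism $q_*$ gives an equivalence of pointed $\sV$-linear functors
\begin{equation}\label{eq:induced}
F(N \otimes_A D) \simeq q_*N \qquad (N \in \Mod_A).
\end{equation}

\begin{lem}\label{lem:unit}
For $N \in \Mod_A$, the unit $N \otimes_A D \to GF(N \otimes_A D)$ is identified in $\sV$ with $\gamma_N$.
\end{lem}

\begin{proof}
The source is $N \otimes R$ by \eqref{eq:pbw}. The target is $\uHom(E,N)$ by \eqref{eq:induced} and \eqref{eq:hom}. It remains to identify the map.

Let $\mu: N \otimes A \to N$ be the action. The projection $N \otimes D \to N \otimes_A D$ is $\mu \otimes_A D$, so $F$ sends it to $q_*\mu$. Its composite with the unit is therefore adjoint to
\[
N \otimes D \otimes P \xrightarrow{\ \mathrm{id} \otimes \mathrm{ev}\ } N \otimes P \xrightarrow{\ q_*\mu\ } q_*N.
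\]
Under $q^* \dashv q_*$ this becomes $N \otimes D \otimes J \to N \otimes A \xrightarrow{\mu} N$, where the first map is induced by $(\phi,g) \mapsto \overline{\phi}(g)$. By \eqref{eq:symbol}, this pairing restricts on $R \otimes E$ to the $K$-valued pairing which defines $\gamma_N$.
\end{proof}

\begin{lem}\label{lem:koszul}
For every $M \in \RMod_D$ there are cofibre sequences $M_{i-1} \to M_{i-1} \to M_i$ in $\RMod_D$, for $1 \leqslant i \leqslant r$, with $M_0 \simeq M \otimes_A D$ and $M_r \simeq M$.
\end{lem}

\begin{proof}
Consider the $D$-bimodule $Q_0 := D \otimes_A D$. By \eqref{eq:pbw} and Lemma \ref{lem:series}(i) for $V = D$, it is the space of entire series in $2r$ variables:
\[
Q_0 \simeq D \otimes R \simeq A\{\xi,\eta\}, \qquad a\partial^\alpha \otimes \partial^\beta \leftrightarrow a\xi^\alpha\eta^\beta .
\]
By (B3) we may treat it as an ordinary bimodule. The formula
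\[
u \otimes v \mapsto u \otimes \partial_i v - u\partial_i \otimes v
\]
is $A$-balanced because $[\partial_i,A] \subseteq A$, so it defines a bimodule endomorphism of $Q_0$. On series, this endomorphism is multiplication by $\zeta_i := \eta_i - \xi_i$.

A change of variables in $\mathrm{GL}_{2r}(\mathbf{Z})$ preserves the Gauss norm of each homogeneous part of a series. Hence $A\{\xi,\eta\} = A\{\xi,\zeta\}$ as bornological spaces. Put $Q_i := A\{\xi,\zeta_{i+1},\dots,\zeta_r\}$. The sequences
\[
0 \to Q_{i-1} \xrightarrow{\ \zeta_i\ } Q_{i-1} \xrightarrow{\ \zeta_i = 0\ } Q_i \to 0
\]
are split exact in $\CB$. Inductively, they make each $Q_i$ a quotient bimodule of $Q_0$, and they are cofibre sequences of bimodules. The multiplication $Q_0 \to D$ is the substitution $\zeta = 0$, so $Q_r = D$ as a bimodule. Take $M_i := M \otimes_D Q_i$.
\end{proof}

\begin{thm}\label{thm:local}
If $M \in \RMod_D$ has Fr\'echet cohomology, then the unit $M \to GF(M)$ is an equivalence. In particular $F$ is fully faithful on $\RMod_D^{\mathrm{Fr}}$, and hence on $\mathcal{C}$-complexes.
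\end{thm}

\begin{proof}
By Lemmas \ref{lem:unit} and \ref{lem:series}(ii), the unit is an equivalence on $M_0 = M \otimes_A D$. Since $GF$ is exact, Lemma \ref{lem:koszul} shows that it is an equivalence on $M_1,\dots,M_r = M$ in turn. So for every $M' \in \RMod_D$,
\[
\operatorname{Map}(M',M) \xrightarrow{\sim} \operatorname{Map}(M',GF(M)) \simeq \operatorname{Map}(F(M'),F(M)).
\]
The statement about $\mathcal{C}$-complexes follows from (D1).
\end{proof}

This proves Theorem \ref{thm:soor}(i).

\section{Compatibility with restrictions}\label{sec:restrictions}

Now let $X$ be any smooth rigid space. For a chart $U \subseteq X$, we write $q_U$, $J_U$, $P_U$ and $F_U$ for the objects of \S\ref{sec:main}. By the uniqueness in Proposition \ref{prop:end}, $F_U$ does not depend on a choice of coordinates.

\begin{prop}\label{prop:natural}
The functors $F_U$ form a natural transformation $\RMod_{\Dcap(-)} \to \Strat(-)$ of presheaves of $\infty$-categories on the poset of charts in $X$. Here the restriction functors are extension of scalars on the left and $*$-pullback on the right.
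\end{prop}

\begin{proof}
Let $j: U' = \Sp(A') \hookrightarrow U = \Sp(A)$ be an inclusion of charts. Choose coordinates on $U$ and restrict them to $U'$. Lemma \ref{lem:germ}(i) gives $A' \otimes_A J_U \xrightarrow{\sim} J_{U'}$. For $N \in \Mod_A$, the conservative functor $q_{U'}^*$ sends the base-change map
\[
j_{\mathrm{str}}^*\,q_{U,*}N \to q_{U',*}\,j^*N
\]
to the map $(A' \otimes_A J_U) \otimes_{\tau,A} N \to J_{U'} \otimes_{\tau,A} N$. So the base-change map is an equivalence.

It follows that the right adjoint of $\lim_U q_U^*$ is computed componentwise \cite[Corollary 4.7.4.18]{HA}. Applying it to the unit object, we obtain an object $(P_U)_U$ of $\lim_U \Strat(U)$. In other words, $U \mapsto (\Strat(U),P_U)$ is a presheaf of pointed $\sV$-linear categories. The counit \eqref{eq:counit} is then a natural transformation $\RMod_{\uEnd(P_{(-)})} \to \Strat(-)$.

It remains to identify the presheaves of algebras $\uEnd(P_{(-)})$ and $\Dcap(-)$. By (B3) both take values in an ordinary category, so it suffices that the isomorphisms \eqref{eq:symbol} commute with each restriction map. For $\phi \in \uEnd(P_U)$, the functional $\overline{j_{\mathrm{str}}^*\phi}$ is $A' \otimes_A \overline{\phi}$. Its value on $t^\alpha$ is thus the restriction of $\overline{\phi}(t^\alpha)$, as required.
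\end{proof}

\section{Globalising the embedding}\label{sec:global}

\begin{defn}
For a smooth rigid space $X$, put $\mathscr{M}(X) := \lim_U \RMod_{\Dcap(U)}$, where $U$ runs over the charts in $X$. Let
\[
D_\mathcal{C}(X) \subseteq \mathscr{M}^{\mathrm{Fr}}(X) \subseteq \mathscr{M}(X)
\]
be the full subcategories of families $(M_U)_U$ in which every $M_U$ is a $\mathcal{C}$-complex, respectively has Fr\'echet cohomology.
\end{defn}

Thus $D_\mathcal{C}(X)$ is the limit of the categories of $\mathcal{C}$-complexes on charts, as in \cite[Definition 7.1]{Soo25}. The first inclusion holds by (D1).

\begin{thm}\label{thm:global}
For every smooth rigid space $X$ there is a functor $F_X: \mathscr{M}(X) \to \Strat(X)$, natural for restriction to admissible opens. It is fully faithful on $\mathscr{M}^{\mathrm{Fr}}(X)$, and hence on $D_\mathcal{C}(X)$.
\end{thm}

\begin{proof}
Right Kan extend the natural transformation of Proposition \ref{prop:natural} from charts to all admissible opens of $X$. The source becomes $\mathscr{M}(-)$ by definition, and the target becomes $\Strat(-)$ by \eqref{eq:sheaf}. On mapping spaces, $F_X$ is the limit of the maps
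\[
\operatorname{Map}(M'_U,M_U) \to \operatorname{Map}(F_U(M'_U),F_U(M_U)).
\]
For $M \in \mathscr{M}^{\mathrm{Fr}}(X)$, each of these is an equivalence by Theorem \ref{thm:local}.
\end{proof}

\begin{cor}
The category of coadmissible right $\Dcap_X$-modules embeds fully faithfully in $\Strat(X)$.
\end{cor}

\begin{proof}
By (D2) and (B3), it is the full subcategory of $\mathscr{M}(X)$ on the families of coadmissible modules in degree zero. Coadmissible modules are $\mathcal{C}$-complexes \cite[Theorem 1.3(i)]{Bod21}, so Theorem \ref{thm:global} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:soor}.

\section{On the essential image}\label{sec:image}

We return to a chart $X = \Sp(A)$ and the notation of \S\ref{sec:main}. To determine the essential image we need one further ingredient, the Poincar\'e lemma for germs.

\begin{prop}\label{prop:image}
The functor $G$ is conservative. Consequently $F$ and $G$ are inverse equivalences between $\RMod_D^{\mathrm{Fr}}$ and the full subcategory of those $\mathcal{F} \in \Strat(X)$ for which $G(\mathcal{F})$ has Fr\'echet cohomology.
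\end{prop}

\begin{proof}
The polynomial algebra $K[\partial] \subseteq D$ acts on $P$. Put $L := K \otimes_{K[\partial]} P$. By the Koszul resolution of $K$, this object is obtained from $P$ by taking $r$ cones.

The bounded $A$-linear endomorphisms $q^*\partial_i$ and $\partial/\partial t_i$ of $J$ both send $\tau(f)$ to $\tau(\partial_i f)$. They therefore agree on $A[t]$, which is spanned by the elements $\tau(x^\alpha) = (x+t)^\alpha$, and so they agree on $J$. Hence $q^*L$ is the Koszul complex of the operators $\partial/\partial t_i$ on $A \otimes E$. Termwise integration in $t_i$ is a bounded map $E_n \to E_{n+1}$. So $\partial/\partial t_i$ is split surjective on $E$, and its kernel consists of the germs independent of $t_i$. Treating the variables in turn, we find $q^*L \simeq A[r]$. Every component of $L$ in \eqref{eq:strat} is a pullback of $q^*L$, so $L$ is invertible.

Thus any $\mathcal{F} \simeq (\mathcal{F} \otimes L^{-1}) \otimes L$ is obtained by taking $r$ cones from
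\[
(\mathcal{F} \otimes L^{-1}) \otimes P \simeq q_*q^*(\mathcal{F} \otimes L^{-1}),
\]
which lies in the image of $F$ by \eqref{eq:induced}. If $G(\mathcal{F}) = 0$, it follows that $\uHom(\mathcal{F},\mathcal{F}) = 0$, so $\mathcal{F} = 0$. Since $G$ is exact, it is conservative.

Suppose now that $G(\mathcal{F})$ has Fr\'echet cohomology. By Theorem \ref{thm:local} and the triangle identity, $G$ sends the counit $FG(\mathcal{F}) \to \mathcal{F}$ to an equivalence. So the counit is an equivalence. Together with Theorem \ref{thm:local}, this proves the second assertion.
\end{proof}

\begin{rmk}
By \eqref{eq:induced}, the composite of $G$ with the forgetful functor to $\Mod_A$ is right adjoint to $q_*$. In the six-functor formalism of \cite{Soo24} one has $q_! \simeq q_*$, so this composite is $q^!$. Our essential image therefore consists of the $\mathcal{F}$ for which $q^!\mathcal{F}$ has Fr\'echet cohomology. This is the category $\Strat_{\operatorname{Fr}}(X)$ of \cite[\S6]{Soo25}, the essential image of Soor's embedding. Translated through the monadicity theorem of \cite{Soo24}, Proposition \ref{prop:image} is \cite[Corollary 1.4(i)]{Soo25}.
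\end{rmk}

\end{document}
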